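\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

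\title{Laplacians of holomorphic type on Iwasawa groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=AN$ be the Iwasawa subgroup of a noncompact semisimple Lie group $G$. Its distinguished Laplacian is known to have a differentiable functional calculus on $L^p(S)$. We show that this is a property of the operator and not of the group. The group $S$ carries an invariant Laplacian of holomorphic $L^1$-type if and only if $G$ has a simple factor of real rank at least two. If moreover $G$ has real rank at least three, then a generic Laplacian is of holomorphic $L^p$-type for every $p\ne2$. Since $S$ has no closed coadjoint orbit satisfying Boidol's condition, this disproves a conjecture of Ludwig and M\"uller.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite center, of real rank $l$, and let $S=AN$ be equipped with its left Haar measure. Every inner product on the Lie algebra $\mfs$ of $S$ defines a right-invariant Laplacian $L$, which is self-adjoint on $L^2(S)$ and has spectrum $[0,\infty)$. We write $\cM_p(L)$ for the set of $F\in C_0([0,\infty))$ such that $F(L)$ is bounded on $L^p(S)$.

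On groups of exponential growth, two opposite behaviours of $\cM_p(L)$ are known. For some operators it contains all sufficiently differentiable functions of compact support. This holds for the distinguished Laplacian $\mathcal L$ of $S$ \cite{Hebisch,CGHM}, and for various operators in rank one \cite{HS,MOV}. In the same direction, Kuznetsova and Song \cite{KS} obtain
\begin{equation}\label{KS}
\big\|e^{it\sqrt{\mathcal L}}e^{-\sqrt{\mathcal L}}\big\|_{1\to1}\lesssim |t|^{(\nu-1)/2}(\log|t|)^{C}
\end{equation}
for large $|t|$, where $\nu$ is the pseudo-dimension.

Other operators are of \emph{holomorphic $L^p$-type}: there is a disk, centered at a non-isolated point of the spectrum, to which every $F\in\cM_p(L)$ extends holomorphically. The first solvable example is due to Christ and M\"uller \cite{CM}. Ludwig and M\"uller \cite{LM} related this phenomenon to a condition on coadjoint orbits introduced by Boidol \cite{Boidol}, which we recall in Section \ref{sec-orbits}. For exponential groups, the strongest result we know of is the following.

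\begin{theorem*}[\cite{HLM}]
Suppose that an exponential solvable Lie group has a coadjoint orbit which satisfies Boidol's condition and whose restriction to the nilradical is closed. Then each of its sub-Laplacians is of holomorphic $L^p$-type, for $1\le p<\infty$, $p\ne2$.
\end{theorem*}

Closedness gives the operator a discrete spectrum in the corresponding representation. Ludwig and M\"uller suggested that it cannot be dispensed with.

\begin{conjecture*}[\cite{LM}]
Sub-Laplacians of holomorphic $L^1$-type occur on an exponential solvable Lie group if and only if the group has a closed coadjoint orbit satisfying Boidol's condition.
\end{conjecture*}

The papers \cite{LM,HLM} also leave open whether the type is determined by the group alone or depends on the operator. To our knowledge, neither question has been answered since. We answer both.

\begin{theorem*}[Theorem \ref{main}]
The group $S$ has no closed coadjoint orbit satisfying Boidol's condition. Nevertheless:
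\begin{enumerate}
\item $S$ carries a Laplacian of holomorphic $L^1$-type if and only if $G$ has a simple factor of real rank at least two.
\item If $G$ has such a factor and $l\ge3$, then all Laplacians outside a proper algebraic subset are of holomorphic $L^p$-type for every $p\in[1,\infty)$, $p\neq2$.
\end{enumerate}
\end{theorem*}

The conjecture thus fails already for the five-dimensional Iwasawa group of $SL(3,\R)$, and one group can carry elliptic operators of both types. Under the assumptions of (2), the multiplier theorem for $\mathcal L$ is destroyed by arbitrarily small changes of the inner product. The growth in \eqref{KS} then becomes at least exponential (Corollary \ref{wave}).

We say nothing new about the ``if'' part of the conjecture. For simple groups of rank two, we prove holomorphic type only for $p=1$.

Let us describe the method. Its scheme resembles that of \cite{KS}, although none of the estimates of that paper is needed. There, a phase has a continuum of critical points. The authors freeze the parameter which runs along this continuum, carry out a nondegenerate analysis in each fiber with control of the parameter, and let the parameter vary only afterwards. Our situation is similar. The symbol of $L$, restricted to coadjoint orbits, has a continuous family of local minima. We freeze the parameter $\zeta$ of the orbit and study the resulting potential well. We then move $\zeta$ off the real line, which corresponds to passing from $L^2$ to $L^q$.

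The orbits are not closed, so the fiber operators have essential spectrum. In Section \ref{sec-three} we use a third direction in $A$ to raise it above the bottom of the well. This produces isolated eigenvalues. The passage from a branch of isolated eigenvalues to holomorphy is the idea of \cite{CM}, and it uses transference \cite{CW}.

In rank two no such direction exists, and the well produces only a shape resonance, in the spirit of \cite{HeSj}. In Section \ref{sec-two} we show that it turns into a nonreal eigenvalue when $\zeta$ becomes complex. The main tools are a conjugation which converts the shift of $\zeta$ into a potential, and a positive commutator estimate of Morawetz type \cite{Morawetz}. Section \ref{sec-final} collects the conclusions.

\section{Notations and Preliminaries}

We write $\ip x=(1+|x|^2)^{1/2}$. The norm $\|\cdot\|$ without an index is that of $L^2$, and scalar products are linear in the first variable.

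\subsection{Laplacians and representations}\label{sec-lapl}

Let $\lambda$ be the left regular representation of $S$ and $(V_j)$ an orthonormal basis of $\mfs$. For a representation $\pi$ we set
$$
D_V=-i\,d\pi(V),\qquad d\pi(L)=\sum_j D_{V_j}^2 .
$$
The Laplacian itself corresponds to $\pi=\lambda$, and $e^{-tL}=\lambda(h_t)$. The heat kernel $h_t$ is a probability density whose invariant derivatives are integrable. If $\pi$ factors through a quotient of $S$, then $d\pi(L)$ can be computed from an orthonormal basis for the quotient inner product. Every inner product on the quotient arises in this way.

We use the following standard facts \cite{Robinson,Poulsen}. If $\pi$ is a strongly continuous isometric representation on a Banach space, then $\pi(h_t)$ is a semigroup which maps into smooth vectors, and its generator equals $-d\pi(L)$ on $C^2$-vectors. If $\pi$ is unitary, then $d\pi(L)$ is self-adjoint on the space of $C^2$-vectors, and the domain of $d\pi(L)^{n/2}$ is the space of $C^n$-vectors. A dense invariant subspace of smooth vectors is dense in each of these spaces.

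The group $S$ is amenable. Hence $\|\pi(k)\|\le\|\lambda(k)\|$ for all unitary $\pi$ and all $k\in L^1(S)$.

\subsection{Coadjoint orbits and symmetry}\label{sec-orbits}

For $\ell\in\mfs^*$ with stabilizer $\mfs(\ell)$, put $\mfm=\mfs(\ell)+[\mfs,\mfs]$. Let $\mfm^\infty$ be the intersection of the lower central series of $\mfm$. \emph{Boidol's condition} is $\ell(\mfm^\infty)\ne0$.

The algebra $L^1(S)$ is called \emph{symmetric} if its self-adjoint elements have real spectrum. In this case the spectral radius of a self-adjoint element equals its $C^*$-norm \cite{Palmer}. By a theorem of Poguntke \cite{Poguntke}, the $L^1$-algebra of an exponential solvable group is symmetric if and only if no $\ell$ satisfies Boidol's condition.

\begin{lemma}\label{orbits}
No closed coadjoint orbit of $S$ satisfies Boidol's condition. If $S$ is a product of Iwasawa groups of rank one, then $L^1(S)$ is symmetric.
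\end{lemma}

\begin{proof}
Note that $\mfm^\infty\subset[\mfs,\mfs]=\mfn$. Some one-parameter subgroup of $A$ contracts $\mfn^*$, so the closure of every orbit contains a functional vanishing on $\mfn$. Such a functional is a fixed point and does not satisfy Boidol's condition. This proves the first claim.

The algebras $\mfm$ and $\mfm^\infty$ split over direct factors, so for the second claim it suffices to exclude Boidol's condition in rank one. If $\mfs(\ell)\subset\mfn$, then $\mfm^\infty=0$. If $V\in\mfs(\ell)\setminus\mfn$, then $[V,\mfn]=\mfn$, and thus $\ell(\mfn)=0$.
\end{proof}

\subsection{A family of representations}

Let $\mfb=\mfb_m$ be the Lie algebra with basis $H,T,X_1,\dots,X_m,Y_1,\dots,Y_m,Z$ and nonzero brackets
$$
[X_j,Y_j]=Z,\quad [T,X_j]=X_j,\quad [T,Y_j]=-Y_j,\quad [H,Y_j]=Y_j,\quad [H,Z]=Z .
$$
For $m=1$ this is the Iwasawa algebra of $SL(3,\R)$.

\begin{lemma}\label{quotient}
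If $G$ has a simple factor of real rank at least two, then $\mfb_m\oplus\R^{l-2}$ is a quotient of $\mfs$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Choose simple restricted roots $\alpha,\beta$ with $\ip{\alpha,\beta}<0$. Then $[\mfg_\alpha,\mfg_\beta]\ne0$ by $\mathfrak{sl}_2$-theory. Take a functional $\ell$ on $\mfg_{\alpha+\beta}$ such that the pairing $\ell([X,Y])$ on $\mfg_\alpha\times\mfg_\beta$ has rank $m\ge1$.

Consider the sum of the left and right kernels of this pairing, of $\ker\ell$, and of all positive root spaces other than $\mfg_\alpha,\mfg_\beta,\mfg_{\alpha+\beta}$. It is an ideal of $\mfs$, because a sum of two positive roots lies in $\{\alpha,\beta,\alpha+\beta\}$ only when the summands are $\alpha$ and $\beta$. The quotient has the required form. Here $H,T\in\mfa$ are chosen with $\alpha(H)=0$ and $\beta(H)=\alpha(T)=-\beta(T)=1$, and the center is $\ker\alpha\cap\ker\beta$.
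\end{proof}

On functions of $(x,u)\in\R^m\times\R$, set
$$
z=e^u,\qquad P=-i\nabla_x,\qquad D_u=-i\partial_u,\qquad \cD=x\cdot P-\tfrac{im}2 .
$$
For $\zeta\in\C$, the formulas
\begin{equation}\label{rep}
D_{X_j}=P_j,\quad D_{Y_j}=zx_j,\quad D_Z=z,\quad D_H=D_u,\quad D_T=\zeta-\cD
\end{equation}
define a representation $\pi_\zeta$ of the simply connected group of $\mfb$, hence of $S$. All generators except $T$ act by translations or by unimodular multipliers, while
$$
\pi_\zeta(\exp tT)\psi(x,u)=e^{t(i\zeta-m/2)}\psi(e^{-t}x,u).
$$
Therefore
\begin{equation}\label{isom}
\pi_\zeta\text{ is isometric on }L^q(\R^{m+1})\quad\text{when}\quad \Im\zeta=m\big(\tfrac1q-\tfrac12\big).
\end{equation}

Let $\cH=L^2(\R^{m+1})$ and let $\cH^n\subset\cH$ be the space of $C^n$-vectors. It does not depend on $\zeta$, and $C_c^\infty$ is dense in it. The norm of $\cH^1$ dominates $\|z\ip x\psi\|$ and the usual Sobolev norm of order one.

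\subsection{Exponential weights}

Put $\varrho=\log\ip x+\ip u$. The next lemma is the argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{weights}
Let $B:\cH^2\to\cH$ be invertible. Suppose that $B$ is a polynomial of degree two in the $D_V$ whose coefficients are bounded functions, possibly plus an operator $\ip{\cdot,\phi}\phi'$ with $\phi,\phi'\in e^{-\eps_0\varrho}\cH$, $\eps_0>0$. Then for small $\eps>0$ the operator $B^{-1}$ is bounded from $e^{-\eps\varrho}\cH$ to $e^{-\eps\varrho}\cH^2$. This holds locally uniformly in continuous families of such operators.
\end{lemma}

\begin{proof}
The first and second derivatives of $\varrho$ along $\partial_{x_j}$, $\partial_u$ and $x\cdot\nabla_x$ are bounded. Hence $B_\eps=e^{\eps\varrho}Be^{-\eps\varrho}$ tends to $B$ in the norm of operators $\cH^2\to\cH$, and it is invertible for small $\eps$. Multiplication by $e^{-\eps\varrho}$ preserves $\cH^2$, so $B^{-1}e^{-\eps\varrho}=e^{-\eps\varrho}B_\eps^{-1}$.
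\end{proof}

\section{Generic Laplacians in rank at least three}\label{sec-three}

\begin{theorem}\label{three}
Suppose that $\mfs$ has a quotient $\mfb\oplus\R J$, with $J$ central, and that $\ip{J,Z}\ne0$ for the quotient inner product. Then there are $E_*>0$ and a closed discrete set $\Lambda\subset\R$ with the following property. For every $E_0\in(E_*,\infty)\setminus\Lambda$ and every $p\in[1,\infty)$, $p\ne2$, there is a disk $\mathbb D$ centered at $E_0$ to which each $F\in\cM_p(L)$ extends holomorphically, with
\begin{equation}\label{bound}
\sup_{\mathbb D}|F|\le C\,\|F(L)\|_{p\to p}.
\end{equation}
\end{theorem}

\subsection{Analysis for a fixed parameter}

Normalize $J$ so that $|J|=1$ and $\beta_0=\ip{J,Z}>0$. Extend \eqref{rep} by $D_J=c$, where $c\ge1$; then \eqref{isom} remains true. Set
$$
Z'=Z-\beta_0J,\qquad \gamma=\beta_0^2/|Z'|^2,\qquad z_0=\beta_0c .
$$
Complete $V_1=J$ and $V_2=Z'/|Z'|$ to an orthonormal basis of $\mfb\oplus\R J$. Write $M_\zeta=d\pi_\zeta(L)$. For real $\zeta$, this operator has the quadratic form
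\begin{equation}\label{form}
\cE_\zeta(\psi)=c^2\|\psi\|^2+\gamma c^2\big\|(z/z_0-1)\psi\big\|^2+\sum_{j\ge3}\|D_{V_j}\psi\|^2 .
\end{equation}
Let $E_1(\zeta)$ be the bottom of its spectrum. Up to a multiple of $\zeta^2$, it is an infimum of affine functions of $\zeta$, so it is continuous.

\begin{lemma}\label{well}
There is a constant $C_0$, independent of $c$, such that:
\begin{enumerate}
\item for real $\zeta$, the spectrum of $M_\zeta$ below $(1+\gamma)c^2$ is discrete;
\item $E_1(\zeta)\le c^2+C_0c$ for some real $\zeta$;
\item $E_1(\zeta)\ge(1+\gamma/8)c^2$ for all real $\zeta$ with $|\zeta|>C_0c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<\delta<1$. The weight $z\ip x$ tends to infinity at infinity in the set $\{z\ge\delta z_0\}$. By Rellich's theorem, the indicator $\chi$ of this set is a compact operator $\cH^1\to\cH$. By \eqref{form},
$$
M_\zeta+\gamma c^2\chi\ge c^2+\gamma c^2(1-\delta)^2 .
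$$
So the essential spectrum of $M_\zeta$ has the same lower bound, and we let $\delta\to0$.

(2) Let $\ell=c\ip{J,\cdot}$. Then $\ell(Z)=z_0$, and $\ell(V_j)=0$ for $j\ge2$. Define $\xi_0,x_0\in\R^m$ by $\xi_{0,j}=\ell(X_j)$ and $x_{0,j}=\ell(Y_j)/z_0$. Note that $x_0$ does not depend on $c$. Take $\zeta=\ell(T)+x_0\cdot\xi_0$, fix $\phi\in C_c^\infty$ of norm one, and put
$$
\psi(x,u)=c^{(m+1)/4}e^{i\xi_0\cdot x+i\ell(H)u}\,\phi\big(\sqrt c\,(x-x_0),\sqrt c\,(u-\log z_0)\big).
$$
On the support of $\psi$ we have $|x-x_0|\lesssim c^{-1/2}$ and $|z-z_0|\lesssim c^{1/2}$. Inspecting \eqref{rep}, we get $\|(D_V-\ell(V))\psi\|\lesssim\sqrt c$ for each generator $V$. Thus $\cE_\zeta(\psi)\le c^2+C_0c$.

(3) Suppose that $\|\psi\|=1$ and $\cE_\zeta(\psi)\le(1+\gamma/8)c^2$. Let $\chi$ be the indicator of $\{z\ge z_0/2\}$. By \eqref{form}, $\|\chi\psi\|^2\ge\frac12$. Also $\|D_V\psi\|\lesssim c$ for each generator, which gives $\|\chi x\psi\|\le2\|zx\psi\|/z_0\lesssim1$. Pairing the identity $\zeta\psi=D_T\psi+\cD\psi$ with $\chi\psi$, we obtain
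$$
\tfrac12|\zeta|\le\|D_T\psi\|+\|P\psi\|\,\|\chi x\psi\|+\tfrac m2\lesssim c. \qedhere
$$
\end{proof}

\subsection{Dependence on the parameter}

Let $I_c=\big(c^2+C_0c,\,(1+\gamma/8)c^2\big)$.

\begin{lemma}\label{branch}
For all but finitely many $E_0\in I_c$ there are $\zeta_0\in\R$ and holomorphic functions $E(\zeta)\in\C$ and $\psi_\zeta\in\cH^2\setminus\{0\}$, defined near $\zeta_0$, such that
$$
M_\zeta\psi_\zeta=E(\zeta)\psi_\zeta,\qquad E(\zeta_0)=E_0,\qquad E'(\zeta_0)\ne0 .
$$
Moreover, $\|\psi_\zeta\|_q$ is bounded for $(\zeta,q)$ near $(\zeta_0,2)$.
\end{lemma}

\begin{proof}
The operators $M_\zeta$ form a self-adjoint holomorphic family with the fixed domain $\cH^2$. Near a real point, an isolated eigenvalue of finite multiplicity therefore splits into holomorphic branches with holomorphic eigenvectors \cite[VII.3]{Kato}.

By Lemma \ref{well}, the closure of $\{E_1<(1+\gamma/8)c^2\}$ is compact, and near each of its points $E_1$ is the minimum of finitely many such branches. So $E_1$ is piecewise analytic there, with finitely many pieces, and it takes every value in $I_c$. We discard the values at the break points and the critical values, which are finite in number. This gives the first claim.

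Let $\Pi_\zeta$ be the Riesz projection of $M_\zeta$ for a small circle around $E_0$. Choose $\xi_1,\dots,\xi_r\in C_c^\infty$ such that the $\Pi_{\zeta_0}\xi_j$ form a basis of the range of $\Pi_{\zeta_0}$. Near $\zeta_0$, the vector $\psi_\zeta$ is a combination of the $\Pi_\zeta\xi_j$ with bounded coefficients. By Lemma \ref{weights}, applied to the resolvents on the circle, $e^{\eps\varrho}\psi_\zeta$ is bounded in $\cH^2$ for some $\eps>0$.

For $q$ slightly less than $2$, the $L^q$ bound follows from H\"older's inequality, since $e^{-\eps\varrho}\in L^r$ for $r>m/\eps$. For $q$ slightly greater than $2$, it follows from Sobolev's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

The intervals $I_c$, with $c$ a large integer, form a locally finite cover of a half-line. It is thus enough to treat a point $E_0$ as in Lemma \ref{branch}.

Let $F\in\cM_p(L)$. The operator $F(L)$ equals its own transpose. Hence $\|F(L)\|_{q\to q}\le\|F(L)\|_{p\to p}$ for all $q$ between $p$ and $p'$.

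Choose $\eta\in C_c^\infty$ with $\ip{\psi_{\zeta_0},\eta}\ne0$, and a F\o lner sequence of compact sets $O_n\subset S$. Set $\iota_\zeta\psi(g)=1_{O_n}(g)\pi_\zeta(g^{-1})\psi$ and
$$
\Phi_n(\zeta)=|O_n|^{-1}\big\langle (F(L)\otimes1)\,\iota_\zeta\psi_\zeta,\ \iota_{\bar\zeta}\eta\big\rangle_{L^2(S\times\R^{m+1})} .
$$
This function is holomorphic near $\zeta_0$. If $q$ is given by \eqref{isom}, then $\pi_\zeta$ is isometric on $L^q$ and $\pi_{\bar\zeta}$ is isometric on $L^{q'}$. Therefore
\begin{equation}\label{transf}
|\Phi_n(\zeta)|\le\|F(L)\|_{q\to q}\|\psi_\zeta\|_q\|\eta\|_{q'}\le C\|F(L)\|_{p\to p}
\end{equation}
on a disk around $\zeta_0$ which does not depend on $n$ or $F$.

Let $\zeta$ be real. For the function $F(E)=e^{-tE}$ we have
$$
\Phi_n(\zeta)=\int_S h_t(g)\,\frac{|gO_n\cap O_n|}{|O_n|}\,\ip{\pi_\zeta(g)\psi_\zeta,\eta}\,dg\longrightarrow F(E(\zeta))\ip{\psi_\zeta,\eta}.
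$$
These functions span a dense subspace of $C_0([0,\infty))$. By the first inequality in \eqref{transf} with $q=2$, the same limit holds for every $F\in C_0([0,\infty))$.

By Vitali's theorem, $F(E(\zeta))\ip{\psi_\zeta,\eta}$ extends holomorphically to the disk, with the bound \eqref{transf}. It remains to divide by $\ip{\psi_\zeta,\eta}$ and to compose with the local inverse of $E$. \qed

\section{Laplacians of holomorphic type in rank two}\label{sec-two}

\begin{theorem}\label{two}
Suppose that $\mfs$ has the quotient $\mfb$, and that
$$
H,\quad \kappa T-Z,\quad X_1,\dots,X_m,\quad Y_1,\dots,Y_m,\quad Z
$$
is an orthonormal basis for the quotient inner product. If $\kappa>0$ is small enough, then $L$ is of holomorphic $L^1$-type, and \eqref{bound} holds with $p=1$ on a disk centered at a positive number.
\end{theorem}

\subsection{Some lemmas}

Consider the Schr\"odinger operator
$$
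M^0=D_u^2+|P|^2+(b-z)^2+z^2\ip x^2
$$
on $\R^{m+1}$. Its potential has lower limit $b^2$ at infinity, and takes the value $b^2/2$ at $x=0$, $z=b/2$. A test function as in Lemma \ref{well} shows that the bottom $E_0$ of the spectrum is at most $b^2/2+O(b)$. We fix $b$ so large that $E_0\le b^2-3$. Constants below may depend on $b$.

The number $E_0>0$ is a simple eigenvalue. Its normalized eigenfunction $\psi_0$ is positive, radial in $x$, and exponentially decreasing \cite{Agmon}. By the facts of Section \ref{sec-lapl}, applied to the subgroup generated by $H,X_j,Y_j,Z$, all functions $z^j\partial^\beta\psi_0$ are in $L^2$. Integration by parts then gives $\ip x^nz^j\partial^\beta\psi_0\in L^2$ for all $n,j,\beta$.

The identity $\ip{[\partial_u,M^0]\psi_0,\psi_0}=0$ reads $\ip{z(b-z)\psi_0,\psi_0}=\|z\ip x\psi_0\|^2$. Since $b(b-z)=(b-z)^2+z(b-z)$, we get
\begin{equation}\label{sigma}
\sigma:=2\ip{(b-z)\psi_0,\psi_0}>0 .
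\end{equation}

Now let $0<\kappa\le\frac12$, and put $Q=b-z-\kappa\cD$ and $w=\ip{\kappa x}$. In the unitary representation $\pi_{b/\kappa}$ the Laplacian acts as
$$
M=D_u^2+Q^2+|P|^2+z^2\ip x^2 .
$$
Nearby complex parameters differ from this one only by a potential.

\begin{lemma}\label{gauge}
For $\zeta=b/\kappa+is$, $s\in\C$, we have $w^s\,d\pi_\zeta(L)\,w^{-s}=M+W_s$, where
$$
W_s=w^{-2}\big(2i\kappa s(b-z)-\kappa^2s^2\big).
$$
\end{lemma}

\begin{proof}
Let $v=\kappa x/w^2$. The conjugation takes $P$ to $P+i\kappa sv$, and $Q+i\kappa s$ to $Q+i\kappa sw^{-2}$. When we expand the squares, the coefficient of $-\kappa^2s^2$ is $w^{-4}+|v|^2=w^{-2}$. The coefficient of $i\kappa s$ is the sum of
$$
w^{-2}Q+v\cdot P=w^{-2}(b-z+i\kappa m/2)
$$
and its adjoint.
\end{proof}

Denote by $\cE$ the quadratic form of $M$, and set
$$
\cN(\psi)^2=\|P\psi\|^2+\|z\ip x\psi\|^2,\qquad \|\psi\|_*=\cN(\psi)+\|w^{-1}\psi\|+\|w^{-1}D_u\psi\| .
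$$

\begin{lemma}\label{lap}
There are a compact set $\Omega$ and a constant $C$ such that, for all small $\kappa$, all $E\in\C$ with $|E-E_0|\le1$ and all $\psi\in\cH^2$,
$$
\|\psi\|_*\le C\|\psi\|_{L^2(\Omega)}+C\kappa^{-1}\|w(M-E)\psi\| .
$$
\end{lemma}

\begin{proof}
Write $f=(M-E)\psi$ and $\cN=\cN(\psi)$.

\textbf{Step 1.} Let $\chi$ be $w^{-1}$ or $z^{1/2}$. Integration by parts gives
$$
\cE(\chi\psi)=\Re\ip{M\psi,\chi^2\psi}+\ip{\Gamma\psi,\psi},\qquad \Gamma=(\partial_u\chi)^2+|\nabla_x\chi|^2+\kappa^2(x\cdot\nabla_x\chi)^2 .
$$
In both cases $\Gamma\le\chi^2/4$. Since $\Re E\le b^2-2$,
\begin{equation}\label{ims}
\cE(\chi\psi)\le(b^2-1)\|\chi\psi\|^2+\|f\|\,\|\chi^2\psi\| .
\end{equation}
On the other hand, $Q^2\ge b^2-2b(z+\kappa\cD)$ and $\ip{\cD\chi\psi,\chi\psi}=\Re\ip{P\psi,\chi^2x\psi}$. Hence
\begin{equation}\label{star}
\begin{split}
\|\chi\psi\|^2+\|z\ip x\chi\psi\|^2\le{}&2b\|z^{1/2}\chi\psi\|^2\\
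&+2b\kappa\|P\psi\|\,\|\chi^2x\psi\|+\|f\|\,\|\chi^2\psi\| .
\end{split}
\end{equation}

Take $\chi=w^{-1}$. As $\kappa|x|\le w$, we get $\|w^{-1}\psi\|\le4b\cN+\|f\|$. Returning to \eqref{ims}, and using $|[Q,w^{-1}]|\le\kappa w^{-1}$, we obtain
\begin{equation}\label{first}
\|\psi\|_*+\|w^{-1}Q\psi\|\lesssim\cN+\|f\| .
\end{equation}

Take next $\chi=z^{1/2}$. The set $\Omega=\{4bz^2\ge z+z^3\ip x^2\}$ is compact. Outside it, the first term on the right of \eqref{star} is absorbed by half of the left side. Thus
\begin{equation}\label{second}
\|z^{1/2}\psi\|^2\lesssim\|\psi\|_{L^2(\Omega)}^2+\kappa\cN^2+\|f\|\,\cN .
\end{equation}

\textbf{Step 2.} Let $U=\kappa D_{T+2H}=Q+z+2\kappa D_u$. The commutation relations give
$$
\kappa^{-1}i[U,M]=2|P|^2+2z^2|x|^2+8z^2-4bz+4\kappa z\cD .
$$
We have $|\ip{z\cD\psi,\psi}|\le\|P\psi\|\,\|zx\psi\|\le\cN^2/2$. Therefore, first on $C_c^\infty$ and then by density on $\cH^2$,
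$$
\cN^2\le4b\|z^{1/2}\psi\|^2+2\kappa^{-1}|\Im\ip{M\psi,U\psi}| .
$$
Here $\Im\ip{M\psi,U\psi}=\Im\ip{f,U\psi}+\Im E\,\ip{\psi,U\psi}$. The equation for $\psi$ implies
$$
|\Im E|\,\|\psi\|^2\le|\ip{f,\psi}|,\qquad \|U\psi\|^2\lesssim\cE(\psi)\le b^2\|\psi\|^2+|\ip{f,\psi}| .
$$
It follows that $|\Im E\,\ip{\psi,U\psi}|\lesssim|\ip{f,\psi}|$. With \eqref{first}, we arrive at
$$
\cN^2\lesssim\|z^{1/2}\psi\|^2+\kappa^{-1}\|wf\|\,(\cN+\|f\|).
$$
We insert \eqref{second} and absorb the term $\kappa\cN^2$. This gives the required bound for $\cN$, and \eqref{first} completes the proof.
\end{proof}

Let $\Pi=\ip{\cdot,\psi_0}\psi_0$. For $|\omega|\le1$ and $\Im\omega>0$ put
$$
E=E_0+\kappa\omega,\qquad B_\omega=M-i\kappa\Pi-E .
$$
Since $M$ is self-adjoint and $\Pi\ge0$, the operator $B_\omega:\cH^2\to\cH$ is invertible.

\begin{lemma}\label{limit}
Let $\kappa=\kappa_n\to0$ and $\omega_n\to\omega$. Suppose that $B_{\omega_n}\psi_n=\kappa f_n$, where $\|\psi_n\|_*$ and $\|wf_n\|$ are bounded. Then there is $a\in\C$ such that, along a subsequence, $w^{-1}\psi_n\to a\psi_0$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$, and
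$$
\ip{\psi_n,\psi_0}\to a,\qquad \ip{f_n,\psi_0}\to-(\omega+i)a .
$$
\end{lemma}

\begin{proof}
The gradients of $\psi_n$ are bounded in $L^2_{\rm loc}$, and $w\to1$ locally uniformly. So a subsequence of $w^{-1}\psi_n$ converges in both senses to an $L^2$ solution of $(M^0-E_0)\psi=0$. This solution is a multiple $a\psi_0$. In particular $\ip{\psi_n,\phi}\to a\ip{\psi_0,\phi}$ whenever $\ip x\phi\in L^2$. Pairing the equation with $\psi_0$, we find
$$
\ip{f_n,\psi_0}=\big\langle\psi_n,\,-2(b-z)\cD\psi_0+\kappa\cD^2\psi_0\big\rangle-(\omega_n+i)\ip{\psi_n,\psi_0}.
$$
The first term tends to $-2a\ip{\psi_0,(b-z)\cD\psi_0}$. This vanishes, because $\psi_0$ is real and $(b-z)\cD$ is symmetric with purely imaginary coefficients.
\end{proof}

\begin{corollary}\label{uniform}
For small $\kappa$ we have $\|B_\omega^{-1}f\|_*\le C\kappa^{-1}\|wf\|$, uniformly in $\omega$.
\end{corollary}

\begin{proof}
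Otherwise there are sequences as in Lemma \ref{limit} with $\|\psi_n\|_*=1$ and $\|wf_n\|\to0$. Since $|\omega+i|\ge1$, we get $a=0$. Lemma \ref{lap} then gives
$$
1\lesssim\|\psi_n\|_{L^2(\Omega)}+\|wf_n\|+|\ip{\psi_n,\psi_0}|\to0,
$$
a contradiction.
\end{proof}

\subsection{Nonreal eigenvalues}

\begin{proposition}\label{eigen}
There is $r>0$ such that the following holds for all small $\kappa$. On the half-disk $\{|\omega|<r,\ \Im\omega>0\}$ there are holomorphic functions $s(\omega)\in\C$ and $\psi_\omega\in\cH^2\setminus\{0\}$ such that $|s(\omega)|<\frac12$ and
$$
\ker(M+W_{s(\omega)}-E)=\C\psi_\omega .
$$
The functions $\psi_\omega$ are radial in $x$. With $\tau=\Re s(\omega)$,
\begin{equation}\label{escape}
\|\psi_\omega\|_*\le C,\qquad \tau>0,\qquad \Im\omega\,\|\psi_\omega\|^2\ge\sigma\tau/2 .
\end{equation}
Locally in $\omega$, the functions $e^{\eps\varrho}\psi_\omega$ are bounded in $\cH^2$ for some $\eps>0$.
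\end{proposition}

\begin{proof}
For $|s|\le1$ we have $\|wW_s\psi\|\lesssim\kappa|s|\,\|\psi\|_*$. By Corollary \ref{uniform}, there is $s_0>0$ such that
$$
\|wW_sB_\omega^{-1}w^{-1}\|\le\tfrac12\qquad\text{for }|s|\le s_0 .
$$
We may assume $s_0\le\frac12$ and $\sigma s_0\le\frac12$. The operator $wW_sB_\omega^{-1}$ is bounded, so $1+W_sB_\omega^{-1}$ is invertible together with $1+wW_sB_\omega^{-1}w^{-1}$. Thus $B_\omega+W_s$ is invertible, and
$$
\psi(s,\omega)=\kappa(B_\omega+W_s)^{-1}\psi_0=\kappa B_\omega^{-1}w^{-1}\big(1+wW_sB_\omega^{-1}w^{-1}\big)^{-1}w\psi_0
$$
satisfies $\|\psi(s,\omega)\|_*\le C$. This function is holomorphic in $(s,\omega)$ and radial in $x$.

Put $a(s,\omega)=\ip{\psi(s,\omega),\psi_0}$. Apply Lemma \ref{limit} with $f=\psi_0-\kappa^{-1}W_s\psi(s,\omega)$. By \eqref{sigma}, every limit value $a$ of $a(s,\omega)$ satisfies $1-i\sigma sa=-(\omega+i)a$. Hence, as $\kappa\to0$,
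$$
1+ia(s,\omega)\longrightarrow\frac{i\sigma s-\omega}{i\sigma s-\omega-i}
$$
uniformly in $s$ and $\omega$.

Let $r=\sigma s_0/2$ and $|\omega|<r$. By Rouch\'e's theorem, for small $\kappa$ the function $1+ia(\cdot,\omega)$ has exactly one zero $s(\omega)$ in $|s|<s_0$. This zero is simple, so it depends holomorphically on $\omega$. We set $\psi_\omega=\psi(s(\omega),\omega)$. Then $\ip{\psi_\omega,\psi_0}=i$, and $\psi_\omega$ is an eigenvector because
$$
(M+W_s-E)\psi(s,\omega)=\kappa\big(1+ia(s,\omega)\big)\psi_0 .
$$
Conversely, $B_\omega+W_s$ maps the kernel of $M+W_s-E$ injectively into $\C\psi_0$. So this kernel is one-dimensional. The weighted bound follows from Lemma \ref{weights}.

It remains to prove the last two inequalities in \eqref{escape}. The imaginary part of the eigenvalue equation, paired with $\psi_\omega$, gives
$$
\Im\omega\,\|\psi_\omega\|^2=2\tau\Theta,\qquad \Theta=\big\langle w^{-2}(b-z-\kappa\Im s)\psi_\omega,\psi_\omega\big\rangle .
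$$
Along any sequence with $\kappa\to0$, Lemma \ref{limit} yields a subsequence on which $w^{-1}\psi_\omega\to i\psi_0$ in $L^2_{\rm loc}$. The term containing $\kappa\Im s$ tends to zero. The integral over $\{z\ge b\}$ converges, since $\|z\ip x\psi_\omega\|$ is bounded. On $\{z<b\}$ we use Fatou's lemma. Thus $\liminf\Theta\ge\sigma/2$. It follows that $\Theta\ge\sigma/4$ for small $\kappa$, uniformly in $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

From now on $\kappa$ is small and fixed. For $\omega$ in the half-disk of Proposition \ref{eigen}, put
$$
\zeta=b/\kappa+is(\omega),\qquad \varphi_\omega=w^{-s(\omega)}\psi_\omega,\qquad \frac1q=\frac12+\frac\tau m .
$$
By \eqref{isom}, $\pi_\zeta$ is isometric on $L^q$.

\smallskip
\noindent\textbf{The eigenvector in $L^q$.}
For every $\eps>0$ we have $w^{-\tau}e^{-\eps\varrho}\in L^{m/\tau}$. By H\"older's inequality and Proposition \ref{eigen}, $\varphi_\omega$ is therefore a $C^2$-vector of $\pi_\zeta$ in $L^q$, and $\|\varphi_\omega\|_q$ is locally bounded in $\omega$. By Lemma \ref{gauge}, $\varphi=\varphi_\omega$ satisfies
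\begin{equation}\label{heat}
\pi_\zeta(h_t)\varphi=e^{-tE}\varphi,\qquad t>0 .
\end{equation}

We claim that every solution $\varphi\in L^q$ of \eqref{heat} which is radial in $x$ is a multiple of $\varphi_\omega$. For radial functions one has
\begin{equation}\label{sob}
\|\ip x^\tau\varphi\|_2\lesssim\|\varphi\|_q+\|P\varphi\|_q+\|D_u\varphi\|_q+\|\cD\varphi\|_q .
\end{equation}
To see this, apply Sobolev's inequality in the two variables $(\log|x|,u)$ on each cell $\{2^j\le|x|\le2^{j+1},\ n\le u\le n+1\}$, $j\ge0$. On the cells $\{|x|\le1,\ n\le u\le n+1\}$ apply it in $m+1$ variables, which is allowed because $\tau/m\le1/(m+1)$. Then sum over the cells, using $\ell^q\subset\ell^2$.

A solution of \eqref{heat} is a smooth vector, so \eqref{sob} applies to $\varphi$ and to $z\varphi$. Hence $\psi=w^s\varphi$ lies in $L^2$, and so does $M\psi=(E-W_s)\psi$, taken in the sense of distributions. As $C_c^\infty$ is a core for $M$, we get $\psi\in\cH^2$. The claim now follows from Proposition \ref{eigen}.

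The derivatives of $h_1$ are integrable, so \eqref{heat} and \eqref{sob} also give
\begin{equation}\label{compare}
\|\psi_\omega\|_2\le C\|\varphi_\omega\|_q,
\end{equation}
uniformly in $\omega$.

\smallskip
\noindent\textbf{Extension to the half-disk.}
Let $F\in\cM_1(L)$. Since $L$ is real, $\bar F$ is a multiplier with the same norm, and we may assume that $F$ is real. The function $k=F(L)h_1$ is integrable, and $\lambda(k)=F(L)e^{-L}$.

For real $\zeta$, the operator $\pi_\zeta(k)$ is a function of $d\pi_\zeta(L)$, so it commutes with orthogonal transformations of $x$. Its matrix coefficients on $C_c^\infty$ are holomorphic for $|\Im\zeta|<m/2$, so this remains true for our $\zeta$. Also $k$ commutes with $h_t$. Thus $\pi_\zeta(k)\varphi_\omega$ is a radial solution of \eqref{heat}, and
$$
\pi_\zeta(k)\varphi_\omega=\widetilde F(E)e^{-E}\varphi_\omega,\qquad |\widetilde F(E)e^{-E}|\le\|k\|_1\le\|F(L)\|_{1\to1},
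$$
for some number $\widetilde F(E)$. For $\eta\in C_c^\infty$, the coefficient $\ip{\pi_\zeta(g)\varphi_\omega,\eta}$ is holomorphic in $\omega$. It is bounded in $g$, locally uniformly in $\omega$. Integrating it against $k$, we see that $\widetilde F$ is holomorphic on $\{|E-E_0|<\kappa r,\ \Im E>0\}$.

\smallskip
\noindent\textbf{Boundary values.}
Let $E_n=E_0+\kappa\omega_n$ tend to a real point $E_\infty$. We show that $\widetilde F(E_n)\to F(E_\infty)$. Passing to a subsequence, we may suppose that the corresponding numbers $\tau_n$ converge.

Given $\eps>0$, choose a real combination $\sum c_je^{-t_jE}$, $t_j>0$, which approximates $F(E)e^{-E}$ within $\eps$ on $[0,\infty)$. Then $k'=k-\sum c_jh_{t_j}$ is a self-adjoint element of $L^1(S)$ with $\|\lambda(k')\|\le\eps$. It acts on $\varphi_n=\varphi_{\omega_n}$ by the scalar
$$
\chi_n=\widetilde F(E_n)e^{-E_n}-\sum c_je^{-t_jE_n}.
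$$
It suffices to prove that $\limsup|\chi_n|\le\eps$.

Suppose first that $\tau_n\to0$. We apply Stein's interpolation theorem to $\pi_\zeta(k')$, between $L^2$ on the line $\Im\zeta=0$ and $L^1$ on the line $\Im\zeta=m/2$. It gives
$$
|\chi_n|\le\|k'\|_1^{2\tau_n/m}\,\eps^{1-2\tau_n/m},
$$
which is enough.

Suppose now that $\tau_n\to\tau>0$. By \eqref{escape} and \eqref{compare}, $\|\varphi_n\|_{q_n}\to\infty$. On the other hand, for every $\delta>0$,
$$
\|1_{\{z\ge\delta\}}\varphi_n\|_{q_n}\le\|z\ip x\psi_{\omega_n}\|_2\,\big\|1_{\{z\ge\delta\}}z^{-1}\ip x^{-1}\big\|_{m/\tau_n}\le C_\delta .
$$
Consequently, for every $t\in\R$,
\begin{equation}\label{fixed}
\|(e^{itz}-1)\varphi_n\|_{q_n}\big/\|\varphi_n\|_{q_n}\to0 .
\end{equation}

Take $\eta_n$ in the dual of $L^{q_n}$, of norm $\|\varphi_n\|_{q_n}^{-1}$, with $\ip{\varphi_n,\eta_n}=1$. The functions $g\mapsto\ip{\pi_{\zeta_n}(g)\varphi_n,\eta_n}$ lie in the unit ball of $L^\infty(S)$. Pass to a subsequence along which they converge weak-$*$ to some $\phi$, and along which $\chi_n\to\chi$ with $|\chi|=\limsup|\chi_n|$.

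By \eqref{fixed}, $\phi$ factors through the quotient $\bar S$ of $S$ with Lie algebra $\mfb/\R Z$. If $\bar k'\in L^1(\bar S)$ is the image of $k'$, then for all $j\ge1$
$$
|\chi|^j=\Big|\int_S (k')^{*j}\phi\Big|\le\|(\bar k')^{*j}\|_{L^1(\bar S)} .
$$
So $|\chi|$ is at most the spectral radius of $\bar k'$. The group $\bar S$ is the product of two copies of $\R\ltimes\R^m$, generated by $H+T,X_j$ and by $H,Y_j$. By Lemma \ref{orbits}, $L^1(\bar S)$ is symmetric. The spectral radius of $\bar k'$ therefore equals its $C^*$-norm, which is at most $\|\lambda(k')\|\le\eps$.

We have shown that $\widetilde F$ extends continuously to the real diameter, with the real values $F$. The Schwarz reflection principle extends it to the whole disk, with the bound \eqref{bound}. \qed

\section{Classification and $L^p$ norms of wave operators}\label{sec-final}

\begin{theorem}\label{main}
The group $S$ has no closed coadjoint orbit satisfying Boidol's condition. The following are equivalent:
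\begin{enumerate}
\item[(a)] $G$ has a simple factor of real rank at least two;
\item[(b)] some Laplacian on $S$ is of holomorphic $L^1$-type;
\item[(c)] $L^1(S)$ is not symmetric.
\end{enumerate}
If these conditions hold and $l\ge3$, then there is a nonzero polynomial on the space of inner products of $\mfs$ such that, outside its zero set, $L$ is of holomorphic $L^p$-type for every $p\in[1,\infty)$, $p\ne2$.
\end{theorem}

\begin{proof}
The first statement and the implication (c)$\Rightarrow$(a) are Lemma \ref{orbits}. The implication (a)$\Rightarrow$(b) follows from Lemma \ref{quotient} and Theorem \ref{two}.

The implication (b)$\Rightarrow$(c) is known \cite{LM}, and we recall the reason. If $L^1(S)$ is symmetric, then $h_1$ has real spectrum in it. So $e^{-E}/(e^{-E}-e^{-E'})$ belongs to $\cM_1(L)$ whenever $0<\Im E'<\pi$. These functions have poles in every disk centered on the real axis.

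Finally, let $l\ge3$. By Lemma \ref{quotient}, $\mfs$ has a quotient $\mfb\oplus\R J$. The number $\ip{J,Z}$ is a rational function of the inner product on $\mfs$, and it is not identically zero. Theorem \ref{three} applies wherever its numerator does not vanish.
\end{proof}

The Laplacians in the last statement form a dense set, so they accumulate at the distinguished one. For them, no estimate such as \eqref{KS} can hold.

\begin{corollary}\label{wave}
Let $L$ and $p$ be as in Theorem \ref{three}, or let $L$ be as in Theorem \ref{two} and $p=1$. Then there is $\delta>0$ such that
$$
\big\|e^{it\sqrt L}e^{-\sqrt L}\big\|_{p\to p}\ge\delta\, e^{\delta|t|},\qquad t\in\R,
$$
where the norm may be infinite. Moreover, there is $F\in C_c^\infty((0,\infty))$ such that $F(L)$ is unbounded on $L^p(S)$.
\end{corollary}

\begin{proof}
If the norm is finite, apply \eqref{bound} to $F(E)=e^{(it-1)\sqrt E}$, at a point of the disk with $t\,\Im\sqrt E\le0$ and $|\Im\sqrt E|$ a fixed positive number. For the second claim, take any nonzero smooth $F$ compactly supported in the real diameter of the disk.
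\end{proof}

\end{document}
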